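\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cM}{\mathcal{M}_\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bw}{\overline{w}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Fisher-KPP limits of the spatial Lambda-Fleming-Viot process with selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
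Etheridge, V\'eber and Yu showed that the rescaled spatial $\Lambda$-Fleming-Viot process with selection converges to the Fisher-KPP equation, with Wright-Fisher noise in one dimension and with a fractional Laplacian when the radii of events are heavy-tailed. We give one short proof of this result which covers fixed and stable radii, every dimension and arbitrary initial conditions. The spatial regularity needed for the nonlinear terms is obtained by computing the expected square of a local average and summing over dyadic scales. No estimate on the transition kernels of the underlying random walks is required. Uniqueness of the limit is proved directly, by an approximate duality which involves no local times.
\end{abstract}

\section{Introduction}

The spread of a favoured gene through a spatially distributed population is shaped by dispersal, by selection and by the randomness of reproduction. The spatial $\Lambda$-Fleming-Viot process \cite{E08,BEV} allows all three to be modelled in a continuum of any dimension. The main result of Etheridge, V\'eber and Yu \cite[Theorems~1.11 and~1.14]{EVY} is that, when selection is weak and each event replaces only a small part of the local population, the frequency $w$ of the unfavoured type is described over large scales by
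\[
\partial_t w=Lw-b\,w(1-w)+\sqrt{c\,w(1-w)}\,\dot{\mathcal W}.
\]
Here $L$ is a multiple of the Laplacian or of a fractional Laplacian, $\dot{\mathcal W}$ is space-time white noise, and $c=0$ unless $d=1$.

There are two difficulties. The first is that $w(1-w)$ is not a continuous function of $w$ in the vague topology, so the approximating densities must be shown not to oscillate on small scales. The usual method, going back to Mueller and Tribe \cite{MT} (see \cite{GY} for a recent example), is to pass to a mild formulation and estimate the transition kernel of a random walk. In \cite{EVY} this occupies a long appendix, which includes a local limit theorem with error bounds; the fixed radius case is left as an adaptation of it. The closest earlier simplification that we know is due to Klimek and Rosati \cite{KR}. For a model on the torus with fixed radii and a modified choice of parent, they obtain compactness in a Sobolev space from two-scale Schauder estimates. Forien and Penington \cite{FP} prove convergence and a central limit theorem, but for smooth initial conditions and smaller impacts, for which the limit is deterministic.

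The second difficulty is uniqueness of the limit, which \cite{EVY} obtains by appeal to a modification of the duality in \cite{Liang}. In one dimension the dual particles coalesce according to their collision local time, as in \cite{Shiga,AT}. For the Laplacian, this approach has now been extended to measurable drifts \cite{KT}.

We treat both difficulties by elementary means. For the first, we apply the martingale problem to the square of a local average. This bounds a Dirichlet form, and hence the difference between averages at two consecutive dyadic scales. The ideas come from interacting particle systems: the comparison of block averages through a Dirichlet form goes back to Guo, Papanicolaou and Varadhan \cite{GPV}, and repeated doubling of the blocks is used by Gon\c{c}alves and Jara \cite{GJ}. Here the Dirichlet form is simply that of the spatial motion, and no invariant measure or entropy is involved. For the second difficulty, we follow Mytnik's idea \cite{Mytnik} of using a sequence of approximate duals, which need not be shown to converge. We smooth the coalescence rate in Shiga's dual with the same kernel as is used to smooth the solution. The error then vanishes by Lebesgue's differentiation theorem.

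\subsection{The spatial $\Lambda$-Fleming-Viot process with selection}

Let $V_r$ be the volume of the ball $B(0,r)\subset\R^d$, and write
\[
p_r=V_r^{-1}\ind_{B(0,r)},\qquad P_rg=p_r*g,\qquad \la g,f\ra=\int_{\R^d}g(x)f(x)\,\rmd x .
\]
The averaging operators $P_r$ are symmetric and commute with one another.

A state of the population is a measure $(w(x)\delta_0+(1-w(x))\delta_1)\,\rmd x$ on $\R^d\times\{0,1\}$, which we identify with its density $w:\R^d\to[0,1]$. The space $\cM$ of states is compact in the vague topology, and $w\mapsto\la w,f\ra$ is continuous for each integrable $f$. We use the metric
\begin{equation}\label{metric}
\mathrm{dist}(w,w')=\sum_{k\ge1}2^{-k}|\la w-w',\chi_k\ra|,
\end{equation}
where $(\chi_k)\subset C_c^\infty(\R^d)$ is a dense sequence in the unit ball of $\mathbb L^1(\R^d)$. Nothing below depends on the representative of a density; $\limsup_k P_{1/k}w(x)$ is one that is jointly measurable in $(w,x)$.

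The parameters of the model are a measure $\mu$ on radii, an impact $u_n\in(0,1]$ and a selection coefficient $s_n$. Neutral events fall on $B(x,r)$ at rate $\rmd x\,\mu(\rmd r)$, and selective events at $s_n$ times this rate. If $a=P_rw(x)$, the offspring have type $0$ with probability $a$ in a neutral event and $a^2$ in a selective one. They replace a fraction $u_n$ of the population in the ball. Thus, for $j\in\{0,1\}$, the density jumps to $w+u_n\ind_{B(x,r)}(j-w)$ at rate $\pi_j^n(P_rw(x))\,\rmd x\,\mu(\rmd r)$, where
\[
\pi_1^n(a)=a+s_na^2,\qquad \pi_0^n(a)=1+s_n-\pi_1^n(a).
\]

\begin{definition}[SLFVS]\label{def:slfvs}
A spatial $\Lambda$-Fleming-Viot process with selection is a c\`adl\`ag $\cM$-valued solution of the martingale problem for the operator which maps $F(\la w,f\ra)$, for $F\in C^1(\R)$ and $f\in C_c(\R^d)$, to
\[
\int_0^\infty\!\!\int_{\R^d}\sum_{j=0}^1\pi_j^n(P_rw(x))\Big[F\Big(\la w,f\ra+u_n\int_{B(x,r)}(j-w)f\Big)-F(\la w,f\ra)\Big]\rmd x\,\mu(\rmd r).
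\]
\end{definition}

This is the process constructed in \cite{EVY}. Our proof applies to any process satisfying Definition~\ref{def:slfvs}, and uses no result of that paper. The construction itself, and the limit theorems for the ancestral process, are separate results of \cite{EVY} which we do not revisit.

\subsection{Convergence of the rescaled SLFVS to Fisher-KPP processes}

Fix $u,\sigma>0$. There are two regimes.
\begin{itemize}
\item \textbf{Fixed radius:} $\mu=\delta_R$ with $R>0$. In this case we put $\alpha=2$.
\item \textbf{Stable radii:} $\mu(\rmd r)=\ind_{\{r\ge1\}}r^{-d-1-\alpha}\,\rmd r$ with $\alpha\in(1,2)$. In this case we put $R=1$.
\end{itemize}
In both, the scaling of \cite{EVY} can be written
\begin{equation}\label{scaling}
\e=\e_n=n^{-1/(2\alpha-1)},\qquad u_n=u\,\e^{\alpha-1},\qquad s_n=\sigma\e^{\alpha}.
\end{equation}
Given an SLFVS $(w_t)_{t\ge0}$ with these parameters, let
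\[
w_t^n(x)=w_{nt}(x/\e),\qquad \bw_t^n=P_{\e R}\,w_t^n .
\]

\begin{definition}\label{def:fkpp}
Given an operator $L$ and constants $b,c\ge0$, set
\[
A(w,f)=\la w,Lf\ra-b\la w(1-w),f\ra,\qquad Q(w,f)=c\la w(1-w),f^2\ra .
\]
An $\cM$-valued process $w$ solves $\mathrm{FKPP}(L,b,c)$ if, for every $f\in C_c^\infty(\R^d)$,
\[
Z_t^f=\la w_t,f\ra-\la w_0,f\ra-\int_0^tA(w_s,f)\,\rmd s
\]
is a continuous martingale in the filtration of $w$, with quadratic variation $\int_0^tQ(w_s,f)\,\rmd s$.
\end{definition}

By polarisation, a solution satisfies $[Z^f,Z^g]_t=c\int_0^t\la w_s(1-w_s),fg\ra\,\rmd s$. When $c=0$, the definition says that $Z^f\equiv0$, which is the weak form of the deterministic equation.

\begin{theorem}[Fixed radius]\label{th:fixed}
Let $\Gamma_R=V_R^{-1}\int_{B(0,R)}\int_{B(x,R)}z_1^2\,\rmd z\,\rmd x$ and
\[
L=\frac{u\Gamma_R}{2}\Delta,\qquad b=u\sigma V_R,\qquad c=4R^2u^2\,\ind_{\{d=1\}}.
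\]
If $\bw_0^n$ converges in distribution to a (possibly random) $w_0^\infty\in\cM$, then $\bw^n$ converges in distribution in $D_{\cM}[0,\infty)$ to a solution $w^\infty$ of $\mathrm{FKPP}(L,b,c)$ started from $w_0^\infty$. This solution is unique in law, and is a Markov process with continuous paths. When $d\ge2$, it is the unique solution of the deterministic equation with initial value $w_0^\infty$.
\end{theorem}

For stable radii, put
\[
\Phi(|z|)=\int_{|z|/2}^\infty\frac{\mathrm{Vol}(B(0,r)\cap B(z,r))}{V_r}\,\frac{\rmd r}{r^{d+1+\alpha}}
=V_1\int_0^\infty (p_r*p_r)(z)\,\frac{\rmd r}{r^{1+\alpha}},
\]
and let $\mathcal D^\alpha f(x)=u\int\Phi(|z|)(f(x+z)-f(x))\,\rmd z$, understood as a principal value. A change of variables gives $\Phi(|z|)=\Phi(1)|z|^{-d-\alpha}$, so $\mathcal D^\alpha$ generates an isotropic $\alpha$-stable process.

\begin{theorem}[Stable radii]\label{th:stable}
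For stable radii, the statement of Theorem~\ref{th:fixed} holds with
\[
L=\mathcal D^\alpha,\qquad b=\frac{u\sigma V_1}{\alpha},\qquad c=\frac{4u^2}{\alpha-1}\,\ind_{\{d=1\}}.
\]
\end{theorem}

\subsection{Structure of the paper}

Section~\ref{s:heur} explains the main estimate informally. In Section~\ref{s:conv} we prove the two theorems together, assuming this estimate, and in Section~\ref{s:cont} we prove the estimate. Besides basic stochastic calculus and Skorokhod's representation theorem, we use three general facts.
\begin{itemize}
\item[(F1)] Let $X$ be real, adapted and c\`adl\`ag, and let $\nu$ be a predictable kernel of bounded mass on $\R\setminus\{0\}$. If $F(X_t)-\int_0^t\!\int(F(X_s+y)-F(X_s))\nu_s(\rmd y)\rmd s$ is a martingale for all bounded $F\in C^2(\R)$, then $\nu_s(\rmd y)\rmd s$ is the compensator of the jumps of $X$ \cite[Theorem~II.2.42]{JS}.
\item[(F2)] Let $X^n$ be uniformly bounded real c\`adl\`ag processes whose jumps are bounded by constants tending to $0$. Suppose that $X^n_{\tau_n+\theta_n}-X^n_{\tau_n}\to0$ in probability, for all uniformly bounded stopping times $\tau_n$ and all nonnegative constants $\theta_n\to0$. Then $(X^n)$ is $C$-tight, that is, tight with continuous limit points (\cite{Aldous} and \cite[Proposition~VI.3.26]{JS}).
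\item[(F3)] Consider the martingale problem for an operator between bounded measurable functions on a separable metric space. If the one-dimensional distributions of every solution are determined by its initial law, then so are its finite-dimensional distributions, and every solution is Markov \cite[Theorem~4.4.2(a)]{EK}.
\end{itemize}
Constants denoted by $C$ may change from line to line. They depend only on $d,\alpha,R,u,\sigma$ and on what is indicated.

\section{Heuristics for the continuity estimate}\label{s:heur}

Consider the average $v=P_hw^n$ at a scale $h\ge\e$. Random reproduction increases the mean of $v^2$ at a rate of order at most $1/h$, in any dimension. Dispersal decreases it at a rate given by the Dirichlet form of $v$. Since $0\le v\le1$, the time integral of this form can be no larger than order $1/h$. On the other hand, oscillations of size $\eta$ over distances $h$ contribute $\eta^2h^{-\alpha}$ to the form. Hence $\eta^2\lesssim h^{\alpha-1}$.

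This suggests that the averages at scales $h$ and $2h$ differ by $O(h^{(\alpha-1)/2})$. As $\alpha>1$, such differences can be summed over dyadic scales, all the way down to the size of an event.

\section{Convergence of the rescaled SLFVS}\label{s:conv}

\subsection{Drift and quadratic variation}

Let $m(\rmd r)=V_r\,\mu(\rmd r)$. In both regimes,
\begin{equation}\label{m}
\int(1+r)\,m(\rmd r)<\infty,\qquad b=u\sigma\int m(\rmd r),\qquad c=2u^2\,\ind_{\{d=1\}}\int r\,m(\rmd r).
\end{equation}
We change variables in Definition~\ref{def:slfvs}. In the generator of $w^n$, the quantity $\la w,f\ra$ jumps by
\begin{equation}\label{jumps}
u_nV_{\e r}\,P_{\e r}\big((j-w)f\big)(x)\qquad\text{at rate}\qquad n\e^{-d}\,\pi_j^n(P_{\e r}w(x))\,\rmd x\,\mu(\rmd r).
\end{equation}
By \eqref{scaling}, $nu_n=u\e^{-\alpha}$, $nu_ns_n=u\sigma$ and $nu_n^2=u^2/\e$. The first and second moments of the jump kernel \eqref{jumps} are therefore
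\begin{align}
A_n(w,f)&=\la w,L_nf\ra+\la B_n(w),f\ra,\label{An}\\
Q_n(w,f)&=\frac{u^2}{\e}\int V_{\e r}\sum_{j=0}^1\Big\la\pi_j^n(P_{\e r}w),\big[P_{\e r}((j-w)f)\big]^2\Big\ra\,m(\rmd r),\label{Qn}
\end{align}
where
\[
L_nf=u\e^{-\alpha}\int(P_{\e r}^2f-f)\,m(\rmd r),\qquad
B_n(w)=u\sigma\int\big(P_{\e r}[(P_{\e r}w)^2]-w\big)\,m(\rmd r).
\]
Note that $|B_n(w)|\le b$. Also, $L_nf(x)=\int J_n(z)(f(x+z)-f(x))\,\rmd z$, where the even integrable kernel $J_n$ is
\begin{equation}\label{Jn}
J_n=uV_R\,\e^{-2}\,p_{\e R}*p_{\e R}\quad\text{if }\alpha=2,\qquad
J_n=uV_1\int_\e^\infty p_r*p_r\,\frac{\rmd r}{r^{1+\alpha}}\quad\text{if }\alpha<2 .
\end{equation}
Taking $F(y)=y$ and $F(y)=y^2$ shows that, for $f\in C_c(\R^d)$,
\begin{equation}\label{Zn}
Z_t^{n,f}=\la w_t^n,f\ra-\la w_0^n,f\ra-\int_0^tA_n(w_s^n,f)\,\rmd s
\qquad\text{and}\qquad (Z_t^{n,f})^2-\int_0^tQ_n(w_s^n,f)\,\rmd s
\end{equation}
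are martingales.

Since $V_{\e r}P_{\e r}|f|\le\min(\|f\|_1,V_{\e r}\|f\|_\infty)$, $\int P_{\e r}|f|=\|f\|_1$ and $\pi_0^n+\pi_1^n\le1+\sigma$, we have
\begin{equation}\label{Qbound}
Q_n(w,f)\le\frac{C\|f\|_1}{\e}\int\min\big(\|f\|_1,V_{\e r}\|f\|_\infty\big)\,m(\rmd r).
\end{equation}
In particular, for fixed $n$, the linear form $A_n(w,\cdot)$ and the quadratic form $Q_n(w,\cdot)$ are bounded on $\mathbb L^1$, uniformly in $w$. By density, the processes \eqref{Zn} are martingales for every $f\in\mathbb L^1$.

\begin{lemma}\label{lem:coeff}
$(i)$ If $f$ is a Schwartz function, then $L_nf\to Lf$ in $\mathbb L^1$.

\noindent$(ii)$ Let $f\in C_c^\infty(\R^d)$. Then $A_n(\cdot,f)$ and $Q_n(\cdot,f)$ are bounded on $\cM$, uniformly in $n$. If $g_n,g\in\cM$ and $g_n\to g$ in $\mathbb L^1_{\rm loc}$, then $A_n(g_n,f)\to A(g,f)$ and $Q_n(g_n,f)\to Q(g,f)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:coeff}]
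$(i)$ We have $P_r^2f(x)=\E f(x+rU)$, where $U$ is the sum of two independent uniform points of $B(0,1)$. By symmetry and Taylor's formula with integral remainder,
\[
\big\|P_r^2f-f-\tfrac12r^2\,\E[U_1^2]\,\Delta f\big\|_1\le C_fr^3 .
\]
As $\Gamma_R=V_RR^2\,\E[U_1^2]$, this settles the fixed radius case. It also gives $\|P_r^2f-f\|_1\le C_f(r^2\wedge1)$. So, for stable radii, $L_nf=uV_1\int_\e^\infty(P_r^2f-f)r^{-1-\alpha}\rmd r$ converges in $\mathbb L^1$ to the same integral over $(0,\infty)$, which is $\mathcal D^\alpha f$.

$(ii)$ The bound on $A_n$ follows from $(i)$. By \eqref{Qbound},
\[
\sup_wQ_n(w,f)\le C_f\int\e^{-1}\min\big(1,(\e r)^d\big)\,m(\rmd r).
\]
The integrand is at most $r$, and tends to $0$ when $d\ge2$. By \eqref{m}, $Q_n$ is bounded, and it tends to $0$ uniformly when $d\ge2$.

For uniformly bounded sequences, convergence in $\mathbb L^1_{\rm loc}$ is preserved by products, and the limit is unchanged if we apply $P_{\e_nr}$ to the $n$th term, with $r$ fixed. Dominated convergence in $r$ thus gives $\la B_n(g_n),f\ra\to b\la g^2-g,f\ra$. Together with $(i)$, this proves the convergence of $A_n$. Likewise, for each $r$ the sum in \eqref{Qn}, evaluated at $g_n$, is at most $(1+\sigma)\|f\|_2^2$ and tends to
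\[
\la g(1-g)^2+(1-g)g^2,f^2\ra=\la g(1-g),f^2\ra .
\]
When $d=1$ we have $V_{\e r}/\e=2r$, so $Q_n(g_n,f)\to Q(g,f)$ by \eqref{m}.
\end{proof}

The strong convergence required in Lemma~\ref{lem:coeff}$(ii)$ will come from the next result, whose proof is deferred to Section~\ref{s:cont}. Let $\phi(x)=\exp(-\sqrt{1+|x|^2})$. This is a Schwartz function, and $\phi(x)\le e^{|z|}\phi(x+z)$ for all $x,z$. For a random function $g$ of time and space, write
\[
\|g\|_T^2=\E\int_0^T\la g_t^2,\phi\ra\,\rmd t .
\]

\begin{proposition}\label{prop:cont}
For every $T>0$, every $n$ and every $h\in[\e_n,1]$, whatever the law of $w_0^n$,
\[
\|w^n-P_hw^n\|_T\le C_T\,h^{(\alpha-1)/2}.
\]
\end{proposition}

\subsection{Proof of Theorems~\ref{th:fixed} and~\ref{th:stable}}

We have $|\la\bw_t^n-w_t^n,f\ra|\le\|P_{\e R}f-f\|_1$, so $\sup_t\mathrm{dist}(\bw_t^n,w_t^n)$ is bounded by a deterministic sequence tending to $0$. We may therefore replace $\bw^n$ by $w^n$, both in the hypothesis and in the conclusion.

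\medskip
\noindent\textbf{1) Tightness and continuity of the limit.}

\smallskip\noindent
Let $f\in C_c^\infty(\R^d)$ and $X^n=\la w^n,f\ra$. Balls meeting the support of $f$ have finite total rate in \eqref{jumps}, so (F1) shows that the jumps of $X^n$ are bounded by $u_n\|f\|_1$. By \eqref{Zn} and Lemma~\ref{lem:coeff}$(ii)$,
\[
\E\big[(X^n_{\tau+\theta}-X^n_\tau)^2\big]\le C_f(\theta+\theta^2)
\]
for every bounded stopping time $\tau$ and every $\theta\ge0$. Hence $(X^n)$ is $C$-tight by (F2). By \eqref{metric}, the modulus of continuity of $w^n$ is bounded by $2^{-k}$ plus the sum of those of $\la w^n,\chi_1\ra,\dots,\la w^n,\chi_k\ra$. Since $\cM$ is compact, $(w^n)$ is $C$-tight in $D_{\cM}[0,\infty)$.

\medskip
\noindent\textbf{2) Identifying the limit.}

\smallskip\noindent
Let $w^\infty$ be the limit of a subsequence, which we still index by $n$. By Skorokhod's representation theorem, we may suppose that almost surely $w_t^n\to w_t^\infty$ in $\cM$ for all $t$. Then $P_hw_t^n(x)\to P_hw_t^\infty(x)$ for all $h,t,x$, so $\|P_hw^n-P_hw^\infty\|_T\to0$ by dominated convergence. Proposition~\ref{prop:cont} now gives, for $h\in(0,1]$,
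\[
\limsup_{n\to\infty}\|w^n-w^\infty\|_T\le C_Th^{(\alpha-1)/2}+\|P_hw^\infty-w^\infty\|_T .
\]
The right-hand side tends to $0$ with $h$, by Lebesgue's differentiation theorem. Thus $\|w^n-w^\infty\|_T\to0$ for every $T$. Along a further subsequence, $w_t^n\to w_t^\infty$ in $\mathbb L^1_{\rm loc}$ for almost every $(\omega,t)$.

Let $f\in C_c^\infty(\R^d)$. By Lemma~\ref{lem:coeff}$(ii)$, for each $t$ the two martingales in \eqref{Zn} converge almost surely and boundedly to $Z_t^f$ and $(Z_t^f)^2-\int_0^tQ(w_s^\infty,f)\,\rmd s$, where $Z^f$ is formed from $w^\infty$. Their increments over $[t,t']$ are orthogonal to bounded continuous functions of the states at finitely many times up to $t$, and this property passes to the limit. So both limits are martingales. Since $w^\infty$ is continuous, so is $Z^f$, and $w^\infty$ solves $\mathrm{FKPP}(L,b,c)$.

\medskip
\noindent\textbf{3) Uniqueness of the limit.}

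\smallskip\noindent
By It\^o's formula, a solution of $\mathrm{FKPP}(L,b,c)$ solves the martingale problem for the operator $\cA$ defined, for $f_1,\dots,f_k\in C_c^\infty(\R^d)$, by
\begin{equation}\label{cA}
\cA\prod_{i=1}^k\la w,f_i\ra=\sum_iA(w,f_i)\prod_{l\ne i}\la w,f_l\ra+c\sum_{i<j}\la w(1-w),f_if_j\ra\prod_{l\ne i,j}\la w,f_l\ra .
\end{equation}
Let $(w_t)$ be any solution of this martingale problem, and fix $T>0$ and probability densities $f_1,\dots,f_k\in C_c^\infty(\R^d)$. We show that the moment $\E\prod_i\la w_t,f_i\ra$ is determined by the law of $w_0$.

\smallskip\noindent\emph{An approximate dual.}
Fix an even probability density $q_1\in C_c^\infty(\R^d)$, and for $h>0$ let $q=h^{-d}q_1(\cdot/h)$. Let $Y$ be the following finite list of particles, independent of $w$.
\begin{itemize}
\item Initially there are $k$ particles, placed independently with densities $f_1,\dots,f_k$.
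\item Particles move independently with generator $L$. Each gives birth at rate $b$ to a particle at its own position, which is added to the end of the list.
\item For each pair $i<j$, at positions $x_i$ and $x_j$, particle $j$ is deleted at rate $c\,(q*q)(x_i-x_j)$.
\end{itemize}
The rate for each pair is bounded, and the number of particles is dominated by a Yule process, so $Y$ is well defined.

For $w\in\cM$ and $\mathbf x=(x_1,\dots,x_N)$, put $v=q*w$ and $H(w,\mathbf x)=\prod_iv(x_i)$. Write $H_i$ and $H_{ij}$ for this product with the indicated factors omitted. As a function of $w$, $H$ is of the form appearing in \eqref{cA}. As a function of $\mathbf x$, it is smooth with bounded derivatives for each $N$. If $\cG$ denotes the generator of $Y$, then
\begin{align*}
\cA H&=\sum_i\big[Lv-b\,q*(w(1-w))\big](x_i)\,H_i+c\sum_{i<j}H_{ij}\int q(x_i-z)q(x_j-z)\,w(z)(1-w(z))\,\rmd z,\\
\cG H&=\sum_i\big[Lv-b\,v(1-v)\big](x_i)\,H_i+c\sum_{i<j}H_{ij}\int q(x_i-z)q(x_j-z)\,v(x_i)(1-v(x_j))\,\rmd z .
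\end{align*}
Both are bounded by $C_hN^2$, and the Yule process has finite moments. Hence $G(s,t)=\E H(w_s,Y_t)$ is absolutely continuous in each variable, with $\partial_sG=\E\,\cA H(w_s,Y_t)$ and $\partial_tG=\E\,\cG H(w_s,Y_t)$. We integrate $\partial_sG-\partial_tG$ over the triangle $\{s,t\ge0,\ s+t\le T\}$, as in \cite[Lemma~4.4.10]{EK}. The terms on the hypotenuse cancel, leaving
\begin{equation}\label{triangle}
\int_0^T\big(G(t,0)-G(0,t)\big)\rmd t=\iint_{s+t\le T}\E\big[(\cA H-\cG H)(w_s,Y_t)\big]\,\rmd s\,\rmd t .
\end{equation}

Let $\eta_h(w,x)=\int q(x-z)|w(z)-v(x)|\,\rmd z$. This lies in $[0,1]$ and tends to $0$ with $h$ at every Lebesgue point $x$ of $w$. Since $|a(1-a)-a'(1-a'')|\le|a-a'|+|a-a''|$ for $a,a',a''\in[0,1]$,
\begin{equation}\label{error}
|\cA H-\cG H|\le2b\sum_i\eta_h(w,x_i)+c\sum_{i\ne j}\int q(x_i-z)q(x_j-z)\,|w(z)-v(x_i)|\,\rmd z .
\end{equation}

\smallskip\noindent\emph{The error vanishes.}
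The right-hand side of \eqref{error} increases when particles are added. To bound its expectation we may therefore suppress the deletions, which leaves a branching process that does not depend on $h$. Let $K_t$ be $e^{bt}$ times the transition density associated with $L$. The mean density of particles at time $t$ is $\rho_t=K_t*\sum_if_i$, of total mass $ke^{bt}$. The first sum in \eqref{error} thus has mean $\la\eta_h(w,\cdot),\rho_t\ra$.

The second sum is present only when $d=1$. Two distinct particles either descend from different initial particles, or their lines of descent separate at a birth, at some time $t-s$ and place $z$, and are independent afterwards. The mean density of ordered pairs at $(x,y)$ is therefore at most
\begin{align*}
\rho_t(x)\rho_t(y)+2b\int_0^t\!\!\int\rho_{t-s}(z)K_s(x-z)K_s(y-z)\,\rmd z\,\rmd s
\le\rho_t(x)\Big(\|\rho_t\|_\infty+2b\int_0^t\|K_s\|_\infty\,\rmd s\Big),
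\end{align*}
where we used $\rho_{t-s}*K_s=\rho_t$. Gaussian and stable densities are bounded, so by scaling $\|K_s\|_\infty=Ce^{bs}s^{-1/\alpha}$. As $\alpha>1$, the last bracket is bounded for $t\le T$. Integrating first in $y$ and using $\int q(y-z)\,\rmd y=1$, we find that the mean of the second sum is also at most a constant times $\la\eta_h(w,\cdot),\rho_t\ra$.

In every dimension, then, \eqref{triangle} is bounded in absolute value by
\[
C_{T,f_1,\dots,f_k}\int_0^T\!\!\int_0^T\E\la\eta_h(w_s,\cdot),\rho_t\ra\,\rmd s\,\rmd t ,
\]
which tends to $0$ with $h$ by dominated convergence. Since $G(t,0)=\E\prod_i\la w_t,q*f_i\ra$, we obtain
\begin{equation}\label{moments}
\int_0^T\E\prod_{i=1}^k\la w_t,f_i\ra\,\rmd t=\lim_{h\to0}\int_0^T\E H(w_0,Y_t)\,\rmd t .
\end{equation}

\smallskip\noindent\emph{Conclusion.}
The right-hand side of \eqref{moments} depends on the solution only through the law of $w_0$. The integrand on the left is continuous in $t$, by the martingale problem, and $T$ is arbitrary. So each moment is determined at every time. By the Stone-Weierstrass theorem, these moments determine the law of $w_t$ on the compact space $\cM$. Uniqueness in law and the Markov property follow from (F3). With Steps 1 and 2, this shows that the whole sequence converges.

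Finally, let $d\ge2$, so that $c=0$. Uniqueness in law, applied to non-random solutions, shows that the deterministic equation has at most one solution for each initial value. By Step 2, almost every path of $w^\infty$ is such a solution. \qed

\section{Proof of Proposition~\ref{prop:cont} (Continuity estimate)}\label{s:cont}

For an integrable kernel $J\ge0$ and a bounded function $v$, let
\[
\cE(J,v)=\iint\phi(x)J(z)\big(v(x+z)-v(x)\big)^2\,\rmd z\,\rmd x .
\]
We write $P_0$ for the identity.

\begin{lemma}\label{lem:energy}
For all $n$ and all $\ell\in[0,1]$,
\[
\E\int_0^T\cE(J_n,P_\ell w_t^n)\,\rmd t\le\frac{C_T}{\ell\vee\e}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Suppose first that $\ell>0$. Set $v_t=P_\ell w_t^n$, so that $v_t(x)=\la w_t^n,f_x\ra$ with $f_x=p_\ell(\cdot-x)$. By \eqref{Qbound} and \eqref{m},
\[
Q_n(w,f_x)\le\frac C\e\int\min\Big(1,\Big(\frac{\e r}{\ell}\Big)^d\Big)m(\rmd r)\le C\int\min\Big(\frac1\e,\frac r\ell\Big)m(\rmd r)\le\frac{C}{\ell\vee\e}.
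\]
Convolutions commute and $|B_n|\le b$, so \eqref{An} gives $A_n(w_t^n,f_x)\le L_nv_t(x)+b$. Since $0\le v_t\le1$, it follows from \eqref{Zn} that
\[
-1\le\E\big[v_T(x)^2-v_0(x)^2\big]\le\E\int_0^T\Big(2v_t(x)L_nv_t(x)+2b+\frac{C}{\ell\vee\e}\Big)\rmd t .
\]
We substitute the identity
\[
2v(x)L_nv(x)=L_n(v^2)(x)-\int J_n(z)\big(v(x+z)-v(x)\big)^2\rmd z
\]
and integrate against $\phi(x)\,\rmd x$. As $\la L_n(v_t^2),\phi\ra=\la v_t^2,L_n\phi\ra\le\|L_n\phi\|_1$, this yields
\[
\E\int_0^T\cE(J_n,v_t)\,\rmd t\le T\|L_n\phi\|_1+\|\phi\|_1\Big(1+2bT+\frac{CT}{\ell\vee\e}\Big).
\]
The claim follows because $\ell\vee\e\le1$ and $\|L_n\phi\|_1$ is bounded, by Lemma~\ref{lem:coeff}$(i)$. The case $\ell=0$ follows by Fatou's lemma, since $P_\ell w\to w$ almost everywhere as $\ell\to0$.
\end{proof}

\begin{lemma}\label{lem:poincare}
For all $n$, all $h\in[\e,1]$ and all bounded measurable $v$,
\[
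\la(v-P_hv)^2,\phi\ra\le Ch^\alpha\,\cE(J_n,v).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:poincare}]
By Jensen's inequality, the left-hand side is at most $\cE(p_h,v)$. If $|z|\le r$, then $B(0,r)\cap B(z,r)$ contains $B(z/2,r/2)$. Therefore $p_r*p_r\ge2^{-d}p_r$.

For stable radii, keep only $r\in[h,2h]$ in \eqref{Jn}. For such $r$ we have $p_r\ge2^{-d}p_h$. Hence $p_h\le Ch^\alpha J_n$, which proves the claim.

For a fixed radius, let $k=\lceil h/(\e R)\rceil$. Then $\e R/(1+R)\le h/k\le\e R$, so $k\le Ch/\e$ and $p_{h/k}\le Cp_{\e R}\le C\e^2J_n$. By the Cauchy-Schwarz inequality,
\[
\big(v(x+z)-v(x)\big)^2\le k\sum_{i=0}^{k-1}\Big(v\big(x+\tfrac{i+1}kz\big)-v\big(x+\tfrac ikz\big)\Big)^2 .
\]
Integrate against $\phi(x)p_h(z)$, and use $\phi(x)\le e\,\phi(x+iz/k)$ in the $i$th term. This gives
\[
\cE(p_h,v)\le e\,k^2\,\cE(p_{h/k},v)\le Ch^2\,\cE(J_n,v).\qedhere
\]
\end{proof}

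\begin{proof}[Proof of Proposition~\ref{prop:cont}]
The two lemmas show that, for $h\in[\e,1]$ and $\ell\in[0,1]$,
\begin{equation}\label{twoscale}
\|(I-P_h)P_\ell\,w^n\|_T^2\le C_T\,\frac{h^\alpha}{\ell\vee\e}.
\end{equation}
Because averages commute, $P_\ell-P_{2\ell}=(I-P_{2\ell})P_\ell-(I-P_\ell)P_{2\ell}$. Applying \eqref{twoscale} to both terms, we get
\[
\|P_\ell w^n-P_{2\ell}w^n\|_T\le C_T\,\ell^{(\alpha-1)/2},\qquad \e\le\ell\le\tfrac12 .
\]
Given $h\in[\e,1]$, let $h_i=2^{-i}h$ and choose $N\ge0$ such that $\e\le h_N<2\e$. By \eqref{twoscale} with $\ell=0$, we have $\|w^n-P_{h_N}w^n\|_T\le C_Th_N^{(\alpha-1)/2}$. Consequently,
\begin{align*}
\|w^n-P_hw^n\|_T&\le\|w^n-P_{h_N}w^n\|_T+\sum_{i=1}^N\|P_{h_i}w^n-P_{2h_i}w^n\|_T\\
&\le C_T\sum_{i\ge0}h_i^{(\alpha-1)/2}\le C_T\,h^{(\alpha-1)/2}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
The argument needs no bound on the tails of transition densities. This is useful for stable radii, where a single jump already has a polynomial tail, so that the exponential bound stated in \cite[Lemma~B.3$(iv)$]{EVY} cannot hold.
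\end{remark}

\begin{thebibliography}{99}
\bibitem{Aldous} Aldous, D.: Stopping times and tightness. \emph{Ann. Probab.} \textbf{6} (1978), 335--340.
\bibitem{AT} Athreya, S. and Tribe, R.: Uniqueness for a class of one-dimensional stochastic PDEs using moment duality. \emph{Ann. Probab.} \textbf{28} (2000), 1711--1734.
\bibitem{BEV} Barton, N. H., Etheridge, A. M. and V\'eber, A.: A new model for evolution in a spatial continuum. \emph{Electron. J. Probab.} \textbf{15} (2010), 162--216.
\bibitem{E08} Etheridge, A. M.: Drift, draft and structure: some mathematical models of evolution. \emph{Banach Center Publ.} \textbf{80} (2008), 121--144.
\bibitem{EVY} Etheridge, A. M., V\'eber, A. and Yu, F.: Rescaling limits of the spatial Lambda-Fleming-Viot process with selection. \emph{Electron. J. Probab.} \textbf{25} (2020), no.~120, 1--89. arXiv:1406.5884.
\bibitem{EK} Ethier, S. N. and Kurtz, T. G.: \emph{Markov Processes: Characterization and Convergence.} Wiley, 1986.
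\bibitem{FP} Forien, R. and Penington, S.: A central limit theorem for the spatial $\Lambda$-Fleming-Viot process with selection. \emph{Electron. J. Probab.} \textbf{22} (2017), no.~5.
\bibitem{GJ} Gon\c{c}alves, P. and Jara, M.: Nonlinear fluctuations of weakly asymmetric interacting particle systems. \emph{Arch. Ration. Mech. Anal.} \textbf{212} (2014), 597--644.
\bibitem{GY} Gonz\'alez Casanova, A. and Yang, J.: From individual-based models to general stochastic reaction diffusion equations. arXiv:2610.02669 (2026).
\bibitem{GPV} Guo, M. Z., Papanicolaou, G. C. and Varadhan, S. R. S.: Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} \textbf{118} (1988), 31--59.
\bibitem{JS} Jacod, J. and Shiryaev, A. N.: \emph{Limit Theorems for Stochastic Processes}, 2nd edition. Springer, 2003.
\bibitem{KR} Klimek, A. and Rosati, T.: The spatial $\Lambda$-Fleming-Viot process in a random environment. arXiv:2004.05931.
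\bibitem{KT} Koskela, J. and Tough, O.: Well-posedness for Wright-Fisher SPDEs with measurable drift. arXiv:2609.23518 (2026).
\bibitem{Liang} Liang, R. H.: \emph{Two continuum-sites stepping stone models in population genetics with delayed coalescence.} PhD thesis, University of California, Berkeley, 2009.
\bibitem{MT} Mueller, C. and Tribe, R.: Stochastic p.d.e.'s arising from the long range contact and long range voter processes. \emph{Probab. Theory Relat. Fields} \textbf{102} (1995), 519--545.
\bibitem{Mytnik} Mytnik, L.: Weak uniqueness for the heat equation with noise. \emph{Ann. Probab.} \textbf{26} (1998), 968--984.
\bibitem{Shiga} Shiga, T.: Stepping stone models in population genetics and population dynamics. In \emph{Stochastic Processes in Physics and Engineering}, Reidel, 1988, 345--355.
\end{thebibliography}

\end{document}
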